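\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\pal}{\partial}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Normal forms at a gradient catastrophe]
{On normal forms at a gradient catastrophe in Hamiltonian PDEs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Dubrovin described generic gradient catastrophes of integrable first order quasilinear systems by Whitney singularities in the hyperbolic case, and by the elliptic umbilic in the two-component elliptic case. We derive this theorem, with all its constants and its multicomponent version, from one estimate: near the catastrophe the hodograph equations decouple, by the mean value theorem. As a complement we give a short proof of his classification of the perturbations of the nonlinear wave equation that are integrable to second order.
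\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a weakly dispersive Hamiltonian system
$$
{\bf u}_t=A({\bf u})\,{\bf u}_x+\epsilon\,B_2({\bf u};{\bf u}_x,{\bf u}_{xx})+\dots .
$$
The Universality Conjectures of B.~Dubrovin \cite{du} express its solutions through Painlev\'e transcendents near a point where the solution with $\epsilon=0$ has a gradient catastrophe. We do not address these conjectures. Our subject is the theorem on which they rest, announced in the abstract of \cite{du} and proved in its Section~3. It concerns $\epsilon=0$. After an affine change of $x,t$, and up to constant factors and terms of higher order, a generic solution has the following shape.

\smallskip
\noindent$\bullet$ For the nonlinear wave equation and the flows commuting with it, near a first singularity in the hyperbolic domain the Riemann invariants obey the equations of the Whitney cusp
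$$
x_+=r_+,\qquad x_-=r_+r_--\tfrac16\,r_-^3 .
$$

\noindent$\bullet$ In the elliptic domain a complex combination $w$ of the unknowns obeys the equation $z=w^2$ of the elliptic umbilic.

\noindent$\bullet$ For a semihamiltonian system with $n$ components, one Riemann invariant obeys a cubic equation and the others obey linear ones.
\smallskip

The precise statement is Theorem \ref{main} below. In \cite{du} the three cases are treated by separate Taylor expansions. The last one uses the compatibility conditions of the system and eleven families of vanishing mixed derivatives.

Singularities of two-component systems were also studied in \cite{ra,cehl,kong,bt}, and the umbilic appears for the focusing Schr\"odinger equation in \cite{dgk}. More recent work includes a finer analysis for gas dynamics and its elliptic analogue \cite{ss1,ss2}, genericity theorems \cite{sh}, and a derivation of the cubic profile for general hyperbolic systems \cite{eds}. Three papers are closest to ours. Dubrovin, Grava, Klein and Moro \cite{dgkm} treat two components by writing the hodograph equations in Tsarev's form \cite{ts}, as we do. Konopelchenko, Mart\'\i nez Alonso and Medina \cite{kmm} observe, for the dispersionless coupled KdV hierarchies, that the Euler--Poisson--Darboux equation reduces mixed derivatives to diagonal ones. Konopelchenko and Ortenzi \cite{ko} use the same observation for an elliptic hierarchy; our Section \ref{s-ell} is a variant of their argument.

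The simplification offered here is to use Tsarev's equations as an \emph{inequality}: they bound the transversal derivatives of the unknown functions by the functions themselves. Each function may therefore be replaced by its restriction to one coordinate axis (Lemma \ref{dec}), and only expansions in one variable remain. Tsarev's equations are never differentiated, their compatibility is not used, and the number of components plays no role. The scaling weights are those of \cite{du}.

Section \ref{s2} brings all the cases to one form, and Section \ref{s3} proves the main theorem. Section \ref{s4}, which is not needed for that proof, treats the second classification theorem of \cite{du}, on integrable perturbations. All functions are smooth and all statements are local.

\section{Nonlinear wave equation and hodograph equations}\label{s2}

Let $f(u,v)$ and $h(u,v)$ be two solutions of the linear equation
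\begin{equation}\label{lin}
g_{uu}=P''(u)\,g_{vv}.
\end{equation}
The two-component part of the theorem concerns the functions $u(x,t)$, $v(x,t)$ defined implicitly by
\begin{equation}\label{hod}
x+t\,h_u=f_u,\qquad t\,h_v=f_v .
\end{equation}
For $h=v$ these are the hodograph solutions of the nonlinear wave equation $u_t=v_x$, $v_t=\pal_xP'(u)$. Other choices of $h$ give the commuting flows.

Fix a point $(u_{\rm c},v_{\rm c})$ with $P''(u_{\rm c})\ne0$ and put
$$
c=\sqrt{P''},\qquad \kappa=\frac{c'}{2c}=\frac{P'''}{4P''},\qquad
r_\pm=v-v_{\rm c}\pm\int_{u_{\rm c}}^u c\,du,
$$
$$
L_\pm=\pal_u\pm c\,\pal_v,\qquad \pal_\pm=\frac{\pal}{\pal r_\pm}=\pm\frac1{2c}\,L_\pm .
$$
If $P''<0$ we take $c=i|c|$. Then $r_-=\bar r_+$, and $\pal_\pm$ are the usual complex derivatives.

\begin{lemma}
Every solution $g$ of \eqref{lin} satisfies
\begin{align}
\pal_\mp L_\pm g&=-\kappa\,g_v=\Gamma\,(L_+g-L_-g),\qquad \Gamma:=-\frac{\kappa}{2c},\label{off}\\
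\pal_\pm L_\pm g&=L_\pm g_v+\kappa\,g_v.\label{diag}
\end{align}
\end{lemma}

\begin{proof}
We have $L_\mp L_\pm g=g_{uu}-c^2g_{vv}\pm c'g_v=\pm c'g_v$. Division by $\mp2c$ gives \eqref{off}. Then \eqref{diag} follows from $\pal_++\pal_-=\pal_v$.
\end{proof}

Thus, with $a_\pm=-L_\pm h$ and $b_\pm=L_\pm f$, the system \eqref{hod} is the case $n=2$ of
\begin{gather}
x=a_i(r)\,t+b_i(r),\qquad i=1,\dots,n,\label{gen}\\
b_{i,j}=\Gamma_{ij}\,(b_i-b_j),\qquad i\ne j.\label{tsarev}
\end{gather}
Here $r=(r_1,\dots,r_n)$, and an index after a comma denotes a derivative. With $\Gamma_{ij}=a_{i,j}/(a_i-a_j)$ these are Tsarev's equations \cite{ts} for the solutions of a strictly hyperbolic semihamiltonian system $\pal_tr_i+a_i\pal_xr_i=0$. We shall need only that the $\Gamma_{ij}$ are bounded.

\section{Singularities of solutions}\label{s3}

A \emph{critical point} is a solution of \eqref{hod} or \eqref{gen} at which the Jacobian in the dependent variables vanishes. As in \cite{du}, we place it at $x=t=0$, $r=0$, and mark values there by a superscript $0$. So $f_u^0=f_v^0=0$ and $b_i^0=0$. For \eqref{hod} the Jacobian equals $-(L_+f_v)^0(L_-f_v)^0$.

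\begin{defi}
Let $\Sigma$ be the set of solutions $(x,t,r)$ near the origin. The critical point is a \emph{fold} ($W2$), respectively a \emph{cusp} ($W3$), if $\Sigma$ is a smooth surface whose projection to the $(x,t)$-plane is, in suitable local coordinates,
$$
(\xi,\eta)\mapsto(\xi,\eta^2),\qquad\text{respectively}\qquad(\xi,\eta)\mapsto(\xi,\ \xi\eta-\tfrac16\eta^3).
$$
It is a \emph{first singularity} if some solution $r(x,t)$, tending to $0$ at the origin, is defined and smooth for all small $x$ and all small $t<0$.
\end{defi}

For the system \eqref{hod} put $x_\pm=x+(L_\pm h)^0\,t$ and
\begin{gather*}
\alpha=(L_-h_v+\kappa h_v)^0,\qquad \beta=(L_-f_{vv}+\kappa f_{vv})^0,\\
\gamma=\Big(L_-f_{vvv}+\kappa f_{vvv}+\frac{\kappa^2-\kappa'}{2c}\,f_{vv}\Big)^0 .
\end{gather*}
Since $\kappa^2-\kappa'=\big(5P'''^2-4P''P^{IV}\big)/(16P''^2)$, the numbers $\alpha$ and $\gamma$ are the constants $A_0$ and $B_0$ of \cite[\S3.1]{du}.

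\begin{theorem}[Dubrovin]\label{main}
{\rm(I)} Let $P''(u_{\rm c})>0$ and $(L_-f_v)^0=0\ne(L_+f_v)^0$. With $\delta=|r_-|+(|t|+|r_+|)^{1/2}$, the system \eqref{hod} reads
\begin{equation}\label{nf1}
\begin{aligned}
x_+&=2c^0f_{vv}^0\,r_++\cO(\delta^3),\\
x_-&=\begin{cases}\frac12\beta\,r_-^2+\cO(\delta^3)&\text{if }\beta\ne0,\\[2pt]
-\alpha\,t\,r_-+\frac16\gamma\,r_-^3+\cO(\delta^4)&\text{if }\beta=0.\end{cases}
\end{aligned}
\end{equation}
If $\beta\neq0$, the critical point is a fold and is not a first singularity. If $\beta=0$ and $\alpha\gamma\ne0$, it is a cusp.

{\rm(II)} Let $P''(u_{\rm c})<0$ at a critical point. Put $w=v-v_{\rm c}+c^0(u-u_{\rm c})$ and $\sigma=(L_+f_{vv})^0$. With $\delta=|w|+|t|^{1/2}$, the system \eqref{hod} reads
\begin{equation}\label{nf2}
x_+=\tfrac12\,\sigma\,w^2+\cO(\delta^3).
\end{equation}
Moreover,
\begin{equation}\label{umb}
f=f^0+\frac{{\rm Im}\,(\sigma w^3)}{6|c^0|}+\cO(|w|^4).
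\end{equation}
So if the $3$-jet of $f-f^0$ is nonzero, then $\sigma\ne0$, and this jet is the elliptic umbilic $\frac13X^3-XY^2$ in suitable linear coordinates.

{\rm(III)} In \eqref{gen}, \eqref{tsarev} let $b^0_{n,n}=b^0_{n,nn}=0$, $b^0_{n,nnn}\ne0$, and $b^0_{m,m}\ne0$ for $m<n$. Put $z_i=x-a_i^0t$ and
\begin{equation}\label{delta}
\delta=|r_n|+\Big(|t|+\sum_{m<n}|r_m|\Big)^{1/2}.
\end{equation}
Then the system \eqref{gen} reads
\begin{equation}\label{nf3}
\begin{aligned}
z_m&=b_{m,m}^0\,r_m+\cO(\delta^3),\qquad m<n,\\
z_n&=a^0_{n,n}\,t\,r_n+\tfrac16\,b^0_{n,nnn}\,r_n^3+\cO(\delta^4).
\end{aligned}
\end{equation}
If $a_{n,n}^0\ne0$, the critical point is a cusp.
\end{theorem}

In \cite{du} these formulae are stated as scaling limits. To recover them, multiply $r_n$ by $k^{1/3}$, the variables $t,r_m,z_m$ by $k^{2/3}$, and $z_n$ by $k$. Then $\delta$ is multiplied by $k^{1/3}$, and the remainders in \eqref{nf3} become $\cO(k^{1/3})$, uniformly on bounded sets. The same holds for \eqref{nf1} with $\beta=0$. For the fold and the umbilic, $\delta$ is multiplied by $k^{1/2}$ and the remainders become $\cO(k^{1/2})$. Finally, the proof of (I) in \cite{du} assumes $h_v^0\ne0$. In that case, for $\beta=0$,
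$$
t=\frac{x_+-x_-}{2c^0h_v^0}=\frac{f_{vv}^0}{h_v^0}\,r_++\cO(\delta^3),
$$
so $\alpha\,t\,r_-$ may be replaced by $\alpha\,(f_{vv}^0/h_v^0)\,r_+r_-$, as it is there.

\subsection{Decoupling and the multicomponent case}

Let $e_i$ be the coordinate vectors, and let $\delta$ be given by \eqref{delta}.

\begin{lemma}\label{dec}
If the $b_i$ satisfy \eqref{tsarev}, vanish at the origin, and $b_{n,n}^0=0$, then
$$
b_m(r)=b_m(r_me_m)+\cO(\delta^3)\quad(m<n),\qquad b_n(r)=b_n(r_ne_n)+\cO(\delta^4).
$$
\end{lemma}

\begin{proof}
We have $b_{i,n}^0=0$ for every $i$: by assumption if $i=n$, and by \eqref{tsarev} otherwise. Hence all $b_i$ are $\cO(\delta^2)$. By \eqref{tsarev} again, $b_{i,j}=\cO(\delta^2)$ for $j\ne i$. Apply the mean value theorem to $b_i$ on the segment from $r$ to $r_ie_i$. Along it $r_i$ is constant and $\delta$ does not increase. Its length is $\cO(\delta)$, and is $\cO(\delta^2)$ if $i=n$.
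\end{proof}

Expand each $b_i(r_ie_i)$ in its one variable, and use $(a_i-a_i^0)\,t=a^0_{i,n}\,t\,r_n+\cO(\delta^4)$. The system \eqref{gen} becomes
\begin{equation}\label{nf}
\begin{aligned}
z_m&=b_{m,m}^0\,r_m+\cO(\delta^3),\qquad m<n,\\
z_n&=\tfrac12\,b^0_{n,nn}\,r_n^2+a^0_{n,n}\,t\,r_n+\tfrac16\,b^0_{n,nnn}\,r_n^3+\cO(\delta^4).
\end{aligned}
\end{equation}
This proves \eqref{nf3}.

In \cite{du} the type of a singularity is read off from such leading terms. To identify the projection of $\Sigma$ exactly, we use Whitney's criterion \cite{wh}: a germ $(t,y)\mapsto(t,Z(t,y))$ with $Z_y^0=0$ is a fold if $Z^0_{yy}\ne0$, and is a cusp if $Z^0_{yy}=0$ and $Z^0_{ty}Z^0_{yyy}\ne0$.

\begin{cor}\label{geom}
In Lemma \ref{dec} assume also $b^0_{m,m}\ne0$ for $m<n$. If $b^0_{n,nn}\ne0$, the critical point is a fold and is not a first singularity. If $b^0_{n,nn}=0$ and $a^0_{n,n}b^0_{n,nnn}\ne0$, it is a cusp.
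\end{cor}

\begin{proof}
Subtract the last equation of \eqref{gen} from the others. The resulting equations have linear parts $(a_m^0-a_n^0)\,t+b^0_{m,m}r_m$. By the implicit function theorem, $\Sigma$ is a smooth surface with coordinates $t$ and $y=r_n$, on which $r_m=\cO(|t|+y^2)$. Its projection is $(t,y)\mapsto(t,z_n)$, where $z_n=Z(t,y)$ is given by \eqref{nf} with a smooth remainder $\cO(t^2+y^4)$. Hence
$$
Z_t^0=Z_y^0=0,\qquad Z^0_{yy}=b^0_{n,nn},\qquad Z_{ty}^0=a^0_{n,n},\qquad Z^0_{yyy}=b^0_{n,nnn},
$$
and the criterion applies. If $Z_{yy}^0\ne0$, completing the square gives $Z^0_{yy}Z\ge-Mt^2$ near the origin, for some constant $M$. So no point of $\Sigma$ lies over the line $z_n=Z^0_{yy}\,t$ for small $t<0$.
\end{proof}

Part (III) is proved.

\subsection{Hyperbolic critical points: fold and cusp}

Part (I) is the case $(r_1,r_2)=(r_+,r_-)$ of \eqref{nf} and Corollary \ref{geom}. We only have to identify the constants. By \eqref{diag} and $f_v^0=0$,
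$$
(\pal_-b_-)^0=0,\qquad(\pal_+b_+)^0=(L_+f_v)^0=2c^0f_{vv}^0\ne0,\qquad(\pal_-a_-)^0=-\alpha .
$$
Applying \eqref{diag} to $f$ and then to $f_v$, which also solves \eqref{lin}, we get
\begin{equation}\label{second}
\pal_-^2b_-=L_-f_{vv}+\kappa f_{vv}+\pal_-(\kappa f_v).
\end{equation}
On the axis $r_+=0$, Lemma \ref{dec} gives $b_+=\cO(|r_-|^3)$. So $f_v=(b_+-b_-)/2c$ is $\cO(r_-^2)$ there, and $(\pal_-^2b_-)^0=\beta$. If $\beta=0$, then $f_v=\cO(|r_-|^3)$ on this axis, and the last term of \eqref{second} does not contribute to the next derivative either. Therefore
$$
(\pal_-^3b_-)^0=\Big(L_-f_{vvv}+\kappa f_{vvv}-\frac{\kappa'f_{vv}+\kappa L_-f_{vv}}{2c}\Big)^0=\gamma,
$$
because $(L_-f_{vv})^0=-(\kappa f_{vv})^0$. Part (I) is proved.

\subsection{Elliptic critical points: the umbilic}\label{s-ell}

Write $r=r_+$ and $b=L_+f$. The system \eqref{hod} is the single complex equation $x+t\,L_+h=b$. Its Jacobian is $-|(L_+f_v)^0|^2$, so $(L_+f_v)^0=0$. By \eqref{off} and \eqref{diag}, both first derivatives of $b$ vanish at the origin. Hence $b=\cO(|r|^2)$, and by \eqref{off} again
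$$
\frac{\pal b}{\pal\bar r}=\Gamma\,(b-\bar b)=\cO(|r|^2).
$$
The quadratic part of $b$ is therefore a multiple of $r^2$. Restriction to the line $u=u_{\rm c}$, where $r=v-v_{\rm c}$, shows that it is $\frac12\sigma r^2$. Since $r=w+\cO(|w|^2)$,
$$
b=\tfrac12\,\sigma w^2+\cO(|w|^3).
$$
Together with $x+t\,L_+h=x_++\cO(|tw|)$ this gives \eqref{nf2}. Integration of $f_u={\rm Re}\,b$, $f_v={\rm Im}\,b/|c|$ gives \eqref{umb}. The proof of Theorem \ref{main} is complete. \qed

\section{Integrable perturbations of the nonlinear wave equation}\label{s4}

The identity \eqref{off} also shortens the classification in \cite[\S4.4]{du}. That result was extended to $n$ components by D.~Yang \cite{ya}, and both the normal form \eqref{D} and the obstruction in \eqref{key} occur in his paper. The two canonical transformations used below come from \cite{du}. Our contribution is the proof of \eqref{key} by symmetry. It gives necessity and sufficiency at once, without the ansatz of \cite{du} or the quasitriviality computation of \cite{ya}.

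\subsection{Statement}

We work near a point where $P''P'''\ne0$. A functional of degree $k$ is the integral of a differential polynomial with $k$ derivatives in each term, taken modulo total $x$-derivatives. The Poisson bracket is $\{u(x),v(y)\}=\delta'(x-y)$. Let $E=\frac12v^2+P(u)$. A perturbation
$$
H=\int E\,dx+\epsilon H_1+\epsilon^2H_2+\dots,\qquad\deg H_k=k,
$$
is \emph{$2$-integrable} if every solution $f$ of \eqref{lin} has an extension $F=\int f\,dx+\epsilon F_1+\epsilon^2F_2$, $\deg F_k=k$, with $\{F,H\}=\cO(\epsilon^3)$. Perturbations are \emph{equivalent} if they are related by a canonical transformation
$$
H\mapsto H+\epsilon\{H,K\}+\tfrac12\epsilon^2\{\{H,K\},K\}+\dots,
$$
where $K=K_0+\epsilon K_1+\dots$ and $\deg K_k=k$.

The operator $X_f=\{\,\cdot\,,\int f\,dx\}$ is the derivative along the flow $u_s=\pal_xf_v$, $v_s=\pal_xf_u$. In Riemann invariants,
$$
X_fr_\pm=\lambda^f_\pm\,\pal_xr_\pm,\qquad\lambda_\pm^f=L_\pm f_v .
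$$

\begin{theorem}[Dubrovin]\label{class}
A perturbation is $2$-integrable if and only if it is equivalent, modulo $\epsilon^3$, to $\int DE\,dx$, where
\begin{equation}\label{D}
Df=f+\frac{\epsilon^2}2\Big(\pal_x\rho_+\;\pal_x\lambda_+^f+\pal_x\rho_-\;\pal_x\lambda_-^f\Big)
\end{equation}
for some functions of one variable $\rho_\pm=\rho_\pm(r_\pm)$. These functions are unique up to additive constants. The only extension of $f$ is $\int Df\,dx$, and these extensions commute pairwise modulo $\epsilon^3$.
\end{theorem}

In the elliptic case $\rho_+$ is holomorphic and $\rho_-$ is its conjugate. For $\rho=\rho_++\rho_-$ one has $\rho_v=\rho_+'+\rho_-'$ and $\rho_u=c\,(\rho_+'-\rho_-')$. So the bracket in \eqref{D} equals
\begin{multline*}
\big[P''(\rho_uf_{vvv}+\rho_vf_{uvv})+\tfrac12P'''\rho_vf_{vv}\big]u_x^2\\
+2\big[P''\rho_vf_{vvv}+\rho_uf_{uvv}+\kappa\rho_uf_{vv}\big]u_xv_x+\big[\rho_uf_{vvv}+\rho_vf_{uvv}\big]v_x^2,
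\end{multline*}
and $D$ is the $D$-operator of \cite{du}.

\subsection{Two lemmas}

Put $p=\pal_xr_+$, $q=\pal_xr_-$ and $\Delta_f=\lambda^f_+-\lambda^f_-$. Note that $\lambda_\pm^E=\pm c$ and $\pal_\pm\lambda^E_\pm=\kappa$. Every functional of degree $2$ is the integral of a unique quadratic form in $p,q$: integration by parts removes $p_x$ and $q_x$, and a nonzero total derivative of degree $2$ contains one of them.

\begin{lemma}\label{inj}
{\rm(a)} $X_E$ maps the functionals of degree $1$ bijectively onto those of the form $\int\chi(r)\,pq\,dx$.

{\rm(b)} If $\deg R=2$ and $X_ER=\int pq\,\big(\xi(r)\,p+\eta(r)\,q\big)\,dx$, then $R=0$ and $\xi=\eta=0$.
\end{lemma}

\begin{proof}
(a) A functional of degree $1$ is the integral of a $1$-form $\theta$ modulo closed forms. It is thus given by an arbitrary $2$-form $d\theta=\omega\,dr_+\wedge dr_-$, and its image is $\int2c\,\omega\,pq\,dx$.

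(b) A density $\nu(r)\,pq_x+(\text{cubic form in }p,q)$ is a total derivative only if it is zero. Indeed, let $s_1p_x+s_2q_x+s_3p^2+s_4pq+s_5q^2$ be a primitive. The coefficients of $p_{xx}$, $q_{xx}$, $pp_x$, $qp_x$, $qq_x$ show in turn that all $s_i$ vanish.

Let $R=\int(\phi p^2+\chi pq+\psi q^2)\,dx$. Using $X_Ep=(cp)_x$ and $X_Eq=-(cq)_x$, integrate $X_ER$ by parts into the above form. Then $\nu=-2c\chi$, so $\chi=0$. The coefficient of $p^3$ is now $c\,\pal_+\phi+2\phi\,\pal_+c-\pal_+(c\phi)=\kappa\phi$, and that of $q^3$ is likewise $\kappa\psi$. Hence $R=0$, and then $\xi=\eta=0$.
\end{proof}

\begin{lemma}
For arbitrary functions $C_\pm(r_+,r_-)$ let
$$
N_f=\int\big(C_+\,p\,\pal_x\lambda_+^f+C_-\,q\,\pal_x\lambda_-^f\big)\,dx .
$$
Then, for any solutions $f,g$ of \eqref{lin},
\begin{equation}\label{key}
X_gN_f-X_fN_g=\int pq\,\big(p\,W_+\,\pal_-C_+-q\,W_-\,\pal_+C_-\big)\,dx,
\end{equation}
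where $W_\pm=\Delta_f\,\pal_\pm\lambda^g_\pm-\Delta_g\,\pal_\pm\lambda^f_\pm$.
\end{lemma}

\begin{proof}
The substitution $c\mapsto-c$ exchanges the two summands, so we may take $C_-=0$. Write $C=C_+$ and $\lambda=\lambda_+$. By \eqref{off}, $\pal_-\lambda^f=\Gamma\Delta_f$. The chain rule gives
$$
X_g(Cp)=(\lambda^gCp)_x-\Delta_g\,pq\,\pal_-C,\qquad
X_g\lambda^f=\lambda^g\lambda_x^f-\Gamma\Delta_f\Delta_g\,q .
$$
Therefore
\begin{align*}
X_gN_f&=\int\big[\lambda_x^f\,X_g(Cp)-(Cp)_x\,X_g\lambda^f\big]dx\\
&=\int\big[Cp\,\lambda^f_x\lambda_x^g+\Gamma\Delta_f\Delta_g\,q\,(Cp)_x-\Delta_g\lambda_x^f\,pq\,\pal_-C\big]dx .
\end{align*}
The first two terms are symmetric in $f,g$, and $\Delta_f\lambda_x^g-\Delta_g\lambda_x^f=p\,W_+$.
\end{proof}

\subsection{Proof of Theorem \ref{class}}

For any function $k(u,v)$ and any solution $g$ of \eqref{lin}, the functional $X_g\int k\,dx$ is the integral of the $1$-form $k_u\,dg_v+k_v\,dg_u$. The differential of this form is
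\begin{equation}\label{zero}
g_{vv}\,(k_{uu}-P''k_{vv})\,du\wedge dv .
\end{equation}
In particular, the unperturbed integrals commute. If $C_\pm=\frac12\rho_\pm'(r_\pm)$, then $\int Df\,dx=\int f\,dx+\epsilon^2N_f$, and by \eqref{key} these functionals commute modulo $\epsilon^3$. This proves sufficiency.

Conversely, let $H$ be $2$-integrable. The operator $\pal_u^2-P''\pal_v^2$ is strictly hyperbolic or elliptic, hence locally solvable. By \eqref{zero} with $g=E$, a suitable $K_0=\int k\,dx$ removes $H_1$. The condition $\{F,H\}=\cO(\epsilon^3)$ becomes
$$
X_EF_1=0,\qquad X_EF_2=X_fH_2,
$$
and $F_1=0$ by Lemma \ref{inj}(a). The coefficients of $p^2$ and $q^2$ in $N_E$ are $\kappa C_+$ and $\kappa C_-$. Choose $C_\pm$ so that they agree with those in $H_2$. By Lemma \ref{inj}(a), a further transformation with $K=\epsilon K_1$ makes $H_2=N_E$. Then
$$
X_E(F_2-N_f)=X_fN_E-X_EN_f .
$$
By \eqref{key} with $g=E$, and by Lemma \ref{inj}(b),
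$$
F_2=N_f,\qquad W_+\,\pal_-C_+=W_-\,\pal_+C_-=0 .
$$
Take $f=\frac16v^3+vP(u)$. Here $\Delta_f=2cv$, and $\pal_\pm\lambda_\pm^f=\pm c+\kappa v$ by \eqref{diag}. So $W_\pm=\mp2c^2\ne0$. Hence $C_\pm=\frac12\rho'_\pm(r_\pm)$, as required.

Finally, a transformation between two perturbations with $H_1=0$ has $X_EK_0=0$. It changes $H_2$ by $-X_EK_1$, which does not affect $C_\pm$. This proves the uniqueness of $\rho_\pm'$. \qed

\begin{exam}
Let $H_1=0$ and $H_2=\int\varphi(u)\,u_x^2\,dx$. Since $u_x=(p-q)/2c$, we get $C_\pm=\varphi/P'''$. So $H$ is $2$-integrable exactly when $\varphi/P'''$ is constant. This holds for the Boussinesq equation, where $P=-\frac16u^3$ and $\varphi=\frac12$. For a Fermi--Pasta--Ulam chain $\varphi=-P''/24$, and the condition singles out the Toda lattice. This is the integrability test of \cite[\S4.3]{du}.
\end{exam}

\end{document}
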